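\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\head}[1]{\bigskip\begin{center}{\bf #1}\end{center}\medskip}

\begin{document}
\title[]{On the typical instability of direct images over elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a smooth complex projective curve and let $r \geq 1$. For a covering $f: Y \ra E$ of an elliptic curve, Beauville's conjecture predicts that the direct image of a general rank-$r$ vector bundle of any degree is semistable. We fix $Y$, let $f$ vary, and consider the degrees for which the direct image has coprime rank and degree. We prove two statements.
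\begin{enumerate}
\item For all but finitely many primitive $f$, the conjecture fails in a proportion of these degrees which is bounded below by a positive constant.
\item If the Jacobian of $Y$ has no isogeny factor which is the cube of an elliptic curve, for instance if $Y$ has genus $2$, this proportion tends to $1$ as $\deg f \ra \infty$.
\end{enumerate}
\end{abstract}
\maketitle

\head{Introduction}

Let $f: Y \ra X$ be a finite morphism of smooth connected projective curves. When $f$ is the Frobenius map and $g(X) \geq 2$, Lange and Pauly showed that $f_*L$ is stable for every line bundle $L$ (\cite{LP} Proposition 1.2; see \cite{MP} and \cite{S} for higher rank). They pointed to the corresponding problem for separable maps (\cite{LP} Remark 1.4). Its precise form is a conjecture of Beauville \cite{B1}, \cite{B2}: for a general vector bundle $V$ on $Y$, the bundle $f_*V$ should be stable if $g(X) \geq 2$ and semistable if $g(X) = 1$.

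This paper is about the case $g(X)=1$, over the complex numbers. We show that, for a fixed curve $Y$, the failure of the conjecture is the rule and not the exception.

\bigskip

Let $Y$ have genus $g \geq 2$ and Jacobian $J$. An {\it elliptic subcover} of $Y$ is a nonconstant map $f: Y \ra E$ to an elliptic curve. It induces a homomorphism $\pi_f : J \ra E$, and it is {\it primitive} if $\ker \pi_f$ is connected. Two subcovers are {\it equivalent} if these kernels have the same identity component. Each equivalence class contains exactly one primitive subcover, up to isomorphism of the target. There are infinitely many classes precisely when the square of an elliptic curve is an isogeny factor of $J$.

If $V$ has rank $r$, then $f_*V$ has rank $N = r \deg f$ and degree $\chi(V)$. Twisting $V$ by a fibre of $f$ adds $N$ to $\chi(V)$. We call a class $\chi \in \ZZ/N$ {\it unstable} if there is no rank-$r$ bundle $V$ with $\chi(V) \equiv \chi$ and $f_*V$ semistable. Beauville's conjecture says that unstable classes do not exist. We put
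$$ u_r(f) = \frac{\# \{ \chi \in (\ZZ/N)^\times \ | \ \chi \text{ is unstable} \}}{\# (\ZZ/N)^\times}. $$

\bigskip

{\bf Theorem 1} {\em For every curve $Y$ and every $r \geq 1$ there is a constant $c > 0$ such that $u_r(f) \geq c$ for all but finitely many primitive elliptic subcovers $f$ of $Y$.}

\bigskip

When the subcovers come from one abelian surface, the proportion has a limit, and the limit is as large as it can be.

\bigskip

{\bf Theorem 2} {\em Let $J \ra S$ be a surjective homomorphism onto an abelian surface. Let $f_1, f_2, \ldots$ be pairwise inequivalent elliptic subcovers of $Y$ such that every $\pi_{f_i}$ factors through $S$. Then for every $r \geq 1$}
$$ \lim_{i \ra \infty} u_r(f_i) = 1. $$

\bigskip

This applies to any curve with two $\ZZ$-linearly independent maps $f', f''$ to an elliptic curve, and to the coverings $af' + bf''$ with $a$ and $b$ coprime. In general each $\pi_f$ factors through one of the finitely many isotypic quotients of $J$, so we get the

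\bigskip

{\bf Corollary} {\em Suppose that no cube of an elliptic curve is an isogeny factor of $J$, as is the case for $g=2$. Then for every $r \geq 1$ and $\epsilon > 0$, all but finitely many primitive elliptic subcovers of $Y$ satisfy $u_r(f) > 1 - \epsilon$.}

\bigskip

The proofs have three steps. To a pair $(f,\chi)$ we attach the rational N\'eron--Severi class $\tau = \frac{\chi}{N} e$, where $e$ is the class of a fibre of $\pi_f$. First we show that $\chi$ is unstable as soon as there is a semihomogeneous bundle $B$ with $\chi(V \otimes B^*_{|Y}) = -1$ whose slope exceeds $\tau$ by an ample class (Proposition 1.3). This is an open condition on $\tau$, and it does not otherwise involve $f$. Next we show that the classes $\tau$ become equidistributed in cosets of a real torus (Proposition 2.2), which gives Theorem 1. Finally, on an abelian surface each $B$ cuts out a round ball in the boundary of a hyperbolic space. The ergodicity of the geodesic flow then shows that these balls fill the boundary up to measure zero (Proposition 4.2).

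\bigskip

Beauville \cite{B1} proved his conjecture for \'etale coverings, for coverings of degree small with respect to the genus, and for line bundles of small Euler characteristic. Coskun, Larson and Vogt \cite{CLV1} proved it for the general covering in every component of a Hurwitz space, and their survey \cite{CLV2} lists the case of arbitrary coverings as open. There is no conflict with their theorem, since our curves are special.

Several ingredients have a history. The use of semihomogeneous bundles to produce sections in every twist goes back to Raynaud \cite{R}. The isotropic Mukai vectors of \S 4 are those which govern the semihomogeneous presentations of Yanagida and Yoshioka \cite{YY}. A related failure of generic cohomological behaviour on abelian surfaces of higher Picard number was found by Coskun, Nuer and Yoshioka \cite{CNY}. For sphere packings attached to hyperbolic lattices see \cite{Ba} and \cite{D}.

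We do not settle the case $g(X) \geq 2$ of the conjecture, and the results below say nothing about it.

\head{\S 1 A criterion for instability.}

A vector bundle $B$ on an abelian variety $A$ is {\it semihomogeneous} if each of its translates is isomorphic to $B \otimes \alpha$ for some $\alpha \in \Pic^0(A)$. Its slope is
$$\delta(B) = c_1(B)/\rk \, B \in \NS(A)_\QQ.$$
Stable bundles on elliptic curves are semihomogeneous. The property is preserved by duals, by tensor products and by pull-backs under homomorphisms. We need the following known facts.

\bigskip

{\bf Lemma 1.1} {\it
\begin{enumerate}
\item[(a)] Let $G$ be a semihomogeneous bundle of ample slope, and let $O \subset \Pic^0(A)$ be a nonempty Zariski open set. Then $G$ is a quotient of a finite direct sum of line bundles belonging to $O$.
\item[(b)] Let $\dim A = 2$, and let $(s,\beta,a)$ be a primitive element of $\ZZ \oplus \NS(A) \oplus \ZZ$ with $s>0$ and $\beta^2 = 2sa$. Then there is a semihomogeneous bundle of rank $s$ with first Chern class $\beta$.
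\end{enumerate}}

\begin{proof}
(a) By \cite{Mu}, the pull-back of $G$ under a suitable isogeny is an iterated extension of ample line bundles. Hence $H^i(G \otimes \alpha) = 0$ for all $i>0$ and all $\alpha \in \Pic^0(A)$. Such a sheaf is continuously globally generated by \cite{PP} Proposition 2.13, and this is the assertion.

(b) By \cite{Mu} sections 6 and 7, there is a simple semihomogeneous bundle of slope $\beta/s$, and the square of its rank is the order of $\phi_\beta(A[s])$. Here $\phi_\beta : A \ra \Pic^0(A)$ is the homomorphism attached to $\beta$. If $d_1 | d_2$ are the elementary divisors of the alternating form $\beta$, this rank is
$$ \frac{s^2}{\gcd(s,d_1) \gcd(s,d_2)}. $$
We have $d_1d_2 = |sa|$ and $\gcd(s,d_1,a) = 1$. Let $\ell$ be a prime dividing $s$. If $\ell \nmid d_1$, then $v_\ell(d_2) \geq v_\ell(s)$. If $\ell \, | \, d_1$, then $\ell \nmid a$ and $v_\ell(d_1) + v_\ell(d_2) = v_\ell(s)$. So the denominator equals $s$, and the rank is $s$.
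\end{proof}

In the rest of this section $J \ra A$ is a surjective homomorphism with $\dim A \geq 2$, and $j : Y \ra A$ is its composite with an Abel--Jacobi map.

\bigskip

{\bf Lemma 1.2} {\it If $G$ is a vector bundle on $Y$ with $\chi(G) = -1$, then $H^0(Y, G \otimes j^*\alpha) \not= 0$ for some $\alpha \in \Pic^0(A)$.}

\begin{proof}
The map $j^* : \Pic^0(A) \ra \Pic^0(Y)$ is finite, so the theta divisor pulls back to an ample class $\theta'$. Let $\cP$ be the normalized Poincar\'e bundle on $Y \times \Pic^0(A)$ and let $p$ be the second projection. The Grothendieck--Riemann--Roch theorem gives
$$ ch \, Rp_*(G \otimes \cP) = -1 - \rk(G)\, \theta'. $$
If the lemma were false, then $p_*(G \otimes \cP) = 0$, and $R^1p_*(G \otimes \cP)$ would be a line bundle with Chern character $1 + \rk(G)\, \theta'$. This forces $\theta'^2 = 0$, which is impossible since $\dim A \geq 2$.
\end{proof}

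Fix $r \geq 1$ and define a linear form on $\NS(A)_\RR$ by
$$ h(\xi) = r \deg j^*\xi. $$
Let $\pi : A \ra E$ be a surjective homomorphism onto an elliptic curve, let $e \in \NS(A)$ be the pull-back of the class of a point, and let $f = \pi \circ j$. Then $h(e) = r \deg f = N$.

\bigskip

{\bf Proposition 1.3} {\it Let $\chi \in \ZZ$. Suppose that there is a semihomogeneous bundle $B$ on $A$ such that
$$ h(c_1(B)) - \chi \, \rk \, B = 1 \qquad \text{and} \qquad \delta(B) - \frac{\chi}{N}\, e \ \text{ is ample}. $$
Then $f_*V$ is not semistable for any rank-$r$ bundle $V$ on $Y$ with $\chi(V) = \chi$.}

\begin{proof}
By Riemann--Roch we have $\chi(V \otimes j^*B^*) = -1$. By Lemma 1.2, after twisting $B$ by an element of $\Pic^0(A)$, there is a nonzero map
$$\varphi: j^*B \lra V.$$
Since ampleness is open, we can choose a rational number $\mu > \chi/N$ such that $\delta(B) - \mu e$ is ample. Let $W$ be a stable bundle of slope $\mu$ on $E$ and put $T = \pi^*W$. The set
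$$ O = \{ \alpha \in \Pic^0(A) \ | \ \Hom(j^*(T \otimes \alpha), V) = 0 \} $$
is Zariski open. We claim that it is empty.

Suppose not. The bundle $T^* \otimes B$ is semihomogeneous of ample slope. By Lemma 1.1 (a) there are $\alpha_1, \ldots, \alpha_k \in O$ and surjections
$$ \bigoplus_{l=1}^k T \otimes \alpha_l \lra T \otimes T^* \otimes B \lra B. $$
Pull back to $Y$ and compose with $\varphi$. The result is nonzero on one of the summands, which contradicts the definition of $O$.

In particular $\cO_A \notin O$, that is, $\Hom(W, f_*V) = \Hom(f^*W,V) \not= 0$. As $W$ is stable of slope $\mu > \chi/N = \mu(f_*V)$, the bundle $f_*V$ is not semistable.
\end{proof}

{\bf Example 1.4} Let $Y$ be the curve $y^2 = x^6+1$ and $E$ the curve $y^2 = x^3+1$. The maps $f' = (x^2,y)$ and $f'' = (x^{-2}, yx^{-3})$ have degree $2$. They pull $dx/y$ back to $2x\,dx/y$ and $-2\,dx/y$. These forms are orthogonal, since they lie in different eigenspaces of $x \mapsto -x$. Hence $\deg(af'+bf'') = 2(a^2+b^2)$.

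Take $A = E \times E$, $j = (f',f'')$ and $r=1$. Let $e'$, $e''$ and $e'+\gamma+e''$ be the fibre classes of the two projections and of the sum map. Then $h(e') = h(e'') = 2$ and $h(\gamma) = 0$. A class $x e' + y \gamma + z e''$ is ample if and only if $x>0$ and $xz > y^2$.

The covering $f = 3f'+2f''$ has degree $26$ and $e = 9e'+6\gamma+4e''$. A line bundle $B$ of class $6e'+4\gamma+3e''$ satisfies
$$ h(c_1(B)) - 17 = 1, \qquad 26\, c_1(B) - 17 e = 3e'+2\gamma+10e'', $$
and the last class is ample. So $f_*L$ is unstable for every line bundle $L$ of degree $18$.

\head{\S 2 Equidistribution of the slopes.}

Let $(f_i)_{i \geq 1}$ be a sequence of pairwise inequivalent elliptic subcovers of $Y$. We write $\pi_i : J \ra E_i$ for the induced homomorphisms, $e_i \in \NS(J)$ for the pull-back of the class of a point, and $N_i = r \deg f_i$. The classes $e_i$ are pairwise non-proportional. Let $\fh \subset \NS(J)_\RR$ be their span.

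We call the sequence {\it minimal} if every infinite subfamily of the $e_i$ spans $\fh$. Every sequence has a minimal subsequence: take one whose span has the least dimension. A subsequence of a minimal sequence is minimal, with the same span. From now on we assume that $(f_i)$ is minimal.

Let $A$ be the quotient of $J$ by the identity component of $\bigcap_i \ker \pi_i$. Then $\dim A \geq 2$ and all the $\pi_i$ factor through $A$, so we regard $\fh$ as a subspace of $\NS(A)_\RR$. After translating in $E_i$ we have $f_i = \pi_i \circ j$, and we use the notation of \S 1.

\bigskip

{\bf Lemma 2.1} {\it The space $\fh$ contains a class which is ample on $A$, and the sequence $e_i/N_i$ is bounded in $\fh$.}

\begin{proof}
For large $k$ the map $A \ra E_1 \times \cdots \times E_k$ is finite, so $e_1 + \cdots + e_k$ is ample on $A$.

Let $\theta$ be the principal polarization of $J$. The class of $Y$ in $J$ is $\theta^{g-1}/(g-1)!$. So the degree on $Y$ of a class in $\NS(J)_\RR$ is the trace of its hermitian form with respect to $\theta$. The forms $e_i/N_i$ are positive semidefinite of trace $1/r$, hence bounded.
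\end{proof}

The group $\Lambda = \fh \cap \NS(A)$ is a full lattice in $\fh$. Define $m>0$ by
$$ h(\Lambda) = m \ZZ. $$
Note that $m$ divides every $N_i = h(e_i)$. For $\chi \in \ZZ$ put
$$ P_\chi = \{ \tau \in \fh \ | \ h(\tau) = \chi \}, $$
and let $\TT_\chi$ be the image of $P_\chi$ in the real torus $\TT = \fh/\Lambda$. Since $h$ is integral on $\Lambda$, the set $\TT_0$ is a closed subtorus. The set $\TT_\chi$ is a coset of $\TT_0$ which depends only on $\chi$ modulo $m$. We denote by $\TT^\times$ the disjoint union of the $\TT_\chi$ with $\chi \in (\ZZ/m)^\times$.

Let $\nu_i$ be the image of the uniform probability measure on $(\ZZ/N_i)^\times$ under the map
$$ (\ZZ/N_i)^\times \lra \TT^\times, \qquad \chi \longmapsto \frac{\chi}{N_i}\, e_i . $$

\bigskip

{\bf Proposition 2.2} {\it Every weak limit $\nu$ of a subsequence of $(\nu_i)$ is a convex combination of the Haar probability measures of the cosets $\TT_\chi$, $\chi \in (\ZZ/m)^\times$.}

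\begin{proof}
The limit $\nu$ is a probability measure on the compact set $\TT^\times$, so it suffices to show that it is invariant under $\TT_0$. The characters of $\TT$ are given by the linear forms $\lambda \in \Hom(\Lambda,\ZZ)$. A character is trivial on $\TT_0$ if and only if $\lambda$ is a rational multiple of $h$. So we must show that $\hat{\nu}_i(\lambda) \ra 0$ for all other $\lambda$.

Let $q_i$ be the denominator of $\lambda(e_i)/N_i$. The Fourier coefficient $\hat{\nu}_i(\lambda)$ is the average of the primitive $q_i$-th roots of unity. Their sum is $0$ or $\pm 1$, so
$$ |\hat{\nu}_i(\lambda)| \leq \frac{1}{\# (\ZZ/q_i)^\times}. $$
It remains to see that $q_i \ra \infty$. By Lemma 2.1 the numbers $\lambda(e_i)/N_i$ are bounded. If infinitely many of them had bounded denominator, then infinitely many would be equal to the same rational number $t$. The corresponding $e_i$ would lie in the kernel of the nonzero form $\lambda - th$, which contradicts minimality.
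\end{proof}

\head{\S 3 Proof of Theorem 1.}

We keep the notation of \S 2. For $\chi \in \ZZ$, let $U_\chi$ be the set of all $\tau \in P_\chi$ for which there is a semihomogeneous bundle $B$ on $A$ with
\begin{equation} \label{defU}
h(c_1(B)) - \chi\, \rk \, B = 1 \qquad \text{and} \qquad \delta(B) - \tau \ \text{ ample}.
\end{equation}
This set is open in $P_\chi$. Tensoring $B$ with a line bundle of class $\xi \in \Lambda$ shows that
\begin{equation} \label{transl}
U_\chi + \xi = U_{\chi + h(\xi)}.
\end{equation}
Hence the union of the $U_\chi$ with $\chi$ prime to $m$ is the inverse image of an open subset $U \subset \TT^\times$. Proposition 1.3 says that $u_r(f_i) \geq \nu_i(U)$. If $\nu_i$ converges weakly to $\nu$, then the openness of $U$ gives
\begin{equation} \label{liminf}
\liminf_{i \ra \infty} u_r(f_i) \geq \nu(U).
\end{equation}

\bigskip

{\bf Lemma 3.1} {\it Every class in $(\ZZ/m)^\times$ has a representative $\chi \in \ZZ$ for which there are integers $s>0$ and $t$ with
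\begin{equation} \label{bezout}
t N_1 - s \chi = 1.
\end{equation}
For such a $\chi$ the set $U_\chi$ is nonempty.}

\begin{proof}
Since $m$ divides $N_1$, the map $(\ZZ/N_1)^\times \ra (\ZZ/m)^\times$ is onto. So we can take $\chi$ prime to $N_1$, and then \eqref{bezout} has a solution with $s>0$.

The integers $s$ and $t$ are coprime, so $E_1$ carries a stable bundle of rank $s$ and degree $t$. Let $B$ be its pull-back to $A$. Then $c_1(B) = te_1$, and the first condition of \eqref{defU} is \eqref{bezout}. By Lemma 2.1 there is an ample class $\eta \in \fh$, which we scale so that $h(\eta) = 1/s$. The class $\tau = \frac{t}{s} e_1 - \eta$ satisfies $h(\tau) = \chi$ and $\delta(B) - \tau = \eta$. Thus $\tau \in U_\chi$.
\end{proof}

{\bf Proof of Theorem 1.} If the theorem were false, there would be a sequence of pairwise inequivalent subcovers with $u_r(f_i) \ra 0$. Passing to a subsequence, we may assume that it is minimal, and then that $\nu_i$ converges to a measure $\nu$. By Lemma 3.1 the open set $U$ meets every coset $\TT_\chi \subset \TT^\times$. So $\nu(U) > 0$ by Proposition 2.2, and this contradicts \eqref{liminf}. \qed

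\head{\S 4 Abelian surfaces and hyperbolic space.}

Let $\HH$ be a real hyperbolic space of dimension at least $2$, with boundary sphere $\partial \HH$. Let $\Gamma$ be a discrete group of isometries of $\HH$ of finite covolume. We use the theorem of Hopf that the geodesic flow on the unit tangent bundle of $\Gamma \backslash \HH$ is ergodic (see \cite{Mo}), in the following standard form.

\bigskip

{\bf Lemma 4.1} {\it Let $\Omega \subset \partial \HH \times \partial \HH$ be a nonempty open $\Gamma$-invariant set and let $x \in \partial \HH$. Then $(x,y) \in \Omega$ for almost every $y \in \partial \HH$.}

\begin{proof}
Let $\tilde{\Omega}$ be the set of unit tangent vectors whose oriented geodesic has its pair of end points in $\Omega$. It is nonempty, open and $\Gamma$-invariant. Choose a nonempty open set $O$ and $\epsilon > 0$ such that $\tilde{\Omega}$ contains the $\epsilon$-neighbourhood of $O$, for an invariant metric on the unit tangent bundle. Then $\tilde{\Omega}$ also contains the $\epsilon$-neighbourhood of $\Gamma O$.

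By ergodicity, the orbit of almost every vector meets $\Gamma O$ at arbitrarily large times. So for almost every $y$, some geodesic ending at $y$ has this property. For $y \not= x$, the geodesic from $x$ to $y$ is asymptotic to it in the unit tangent bundle, after a shift of the parameter. It therefore passes through $\tilde{\Omega}$, which means that $(x,y) \in \Omega$.
\end{proof}

We return to the notation of \S 2 and \S 3.

\bigskip

{\bf Proposition 4.2} {\it Assume $\dim A = 2$. If $\chi$ is prime to $m$, then $P_\chi \setminus U_\chi$ has Lebesgue measure zero in $P_\chi$.}

\begin{proof}
By \eqref{transl} and Lemma 3.1 we may assume that $t_0N_1 - s_0\chi = 1$ for some integers $s_0>0$ and $t_0$. Put $k = \dim \fh \geq 2$.

\medskip

(i) {\it The lattice.} Since $\fh$ contains an ample class, the Hodge index theorem shows that the intersection form has signature $(1,k-1)$ on $\fh$ and is negative definite on $\fh^\perp$. Let $H \in \Lambda_\QQ$ be the orthogonal projection of $r\, j_*[Y]$ to $\fh$, so that $h(\xi) = H \cdot \xi$ for $\xi \in \fh$. The curve $j(Y)$ generates $A$, so $j_*[Y]$ is ample and
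$$H^2 \geq r^2 (j_*[Y])^2 \geq 2.$$
The ample cone of an abelian surface is its positive cone. Hence
\begin{equation} \label{ample}
\xi \in \fh \text{ is ample} \iff \xi^2 > 0 \text{ and } h(\xi) > 0.
\end{equation}

We equip $\tilde{\Lambda} = \ZZ \oplus \Lambda \oplus \ZZ$ with the Mukai pairing
$$ \langle (s,\beta,a), (s',\beta',a') \rangle = \beta \cdot \beta' - sa' - s'a, $$
which has signature $(2,k)$. The vector $v = (0,H,\chi) \in \tilde{\Lambda}_\QQ$ satisfies
$$ \langle v, v \rangle = H^2 > 0, \qquad \langle v, (s,\beta,a) \rangle = h(\beta) - s\chi. $$
In particular $\langle v, \cdot \rangle$ is integral on $\tilde{\Lambda}$, and $v^\perp \subset \tilde{\Lambda}_\RR$ has signature $(1,k)$.

\medskip

(ii) {\it The hyperbolic space.} The isotropic lines of $v^\perp$ are spanned by the vectors
$$ x_\infty = (0,0,-1) \qquad \text{and} \qquad x_\tau = \left(1,\tau, \tfrac{1}{2}\tau^2 \right), \quad \tau \in P_\chi. $$
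Indeed, if $(0,\beta,a)$ is isotropic and orthogonal to $v$, then $\beta^2 = H \cdot \beta = 0$, so $\beta = 0$. Since $\langle x_\infty, x_\tau \rangle = 1$, all these vectors lie on the boundary of the same component $C$ of the positive cone of $v^\perp$. Let $\HH = C/\RR_{>0}$, a hyperbolic space of dimension $k$. We have identified $\partial \HH$ with $P_\chi \cup \{ \infty \}$.

Let $\Gamma$ be the group of isometries of $\tilde{\Lambda}$ which fix $v$ and preserve $C$. It is an arithmetic subgroup of the orthogonal group of the rational quadratic space $v^\perp$. So it is discrete of finite covolume, by the theorem of Borel and Harish-Chandra \cite{BH}.

\medskip

(iii) {\it The invariant set.} Since $e_1^2 = 0$, the vector $w_0 = (s_0, t_0e_1, 0)$ satisfies
\begin{equation} \label{root}
\langle w, w \rangle = 0, \qquad \langle v, w \rangle = 1,
\end{equation}
and so does every $w \in \Gamma w_0$. Representing points of $\partial \HH$ by vectors in the closure of $C$, we define
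$$ \Omega = \{ (x,y) \ | \ \langle w, x \rangle > 0 > \langle w, y \rangle \ \text{ for some } w \in \Gamma w_0 \}. $$
This set is open and $\Gamma$-invariant. The projection $w_0 - v/H^2$ of $w_0$ to $v^\perp$ has square $-1/H^2 < 0$. So $\langle w_0, \cdot \rangle$ takes both signs on the boundary of $C$, and $\Omega$ is nonempty. By Lemma 4.1 we have $(x_\infty, x_\tau) \in \Omega$ for almost every $\tau \in P_\chi$.

\medskip

(iv) {\it Conclusion.} Let $\tau$ be such a point and let $w = (s,\beta,a) \in \Gamma w_0$ be a corresponding vector. Then $s = \langle w, x_\infty \rangle > 0$. By \eqref{root} we have $\beta^2 = 2sa$ and $h(\beta) - s\chi = 1$. The last equation shows that $w$ is primitive in $\ZZ \oplus \NS(A) \oplus \ZZ$. By Lemma 1.1 (b) there is a semihomogeneous bundle $B$ of rank $s$ with $c_1(B) = \beta$, and it satisfies the first condition of \eqref{defU}. Moreover
$$ -\frac{s}{2} \Big( \frac{\beta}{s} - \tau \Big)^2 = \langle w, x_\tau \rangle < 0, \qquad h\Big( \frac{\beta}{s} - \tau \Big) = \frac{1}{s} > 0. $$
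By \eqref{ample} the class $\delta(B) - \tau$ is ample. Hence $\tau \in U_\chi$.
\end{proof}

{\bf Remark 4.3} For $w$ as in \eqref{root} with $s>0$, the inequality $\langle w, x_\tau \rangle < 0$ defines a round ball of radius $1/(s\sqrt{H^2})$ in the euclidean space $P_\chi$. For two such vectors $w$ and $w'$, the unit normals of the corresponding hyperplanes of $\HH$ have inner product $\pm (H^2 \langle w,w' \rangle - 1)$, which has absolute value at least $1$. So the two boundary spheres do not cross. The maximal balls therefore form a periodic packing of $P_\chi$, and Proposition 4.2 says that its residual set has measure zero. A semistable direct image can exist only if $\frac{\chi}{N_i} e_i$ lies in this residual set.

\head{\S 5 Proof of Theorem 2.}

Suppose that $u_r(f_i)$ does not tend to $1$. After passing to a subsequence we may assume that $u_r(f_i) \leq 1 - \epsilon$ for some $\epsilon>0$, that the sequence is minimal, and that $\nu_i$ converges to a measure $\nu$. All the $\pi_i$ factor through $S$, so the abelian variety $A$ of \S 2 has dimension $2$.

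By Proposition 4.2 the set $U$ has full Haar measure in each coset $\TT_\chi \subset \TT^\times$. Hence $\nu(U) = 1$ by Proposition 2.2, and this contradicts \eqref{liminf}. \qed

\bigskip

{\bf Remark 5.1} For a minimal sequence, one may replace $(\ZZ/N_i)^\times$ by the larger set of all classes in $\ZZ/N_i$ which are prime to $m$. This set is a union of cosets of $m\ZZ/N_i\ZZ$. So in the proof of Proposition 2.2 the Fourier coefficient vanishes as soon as $q_i$ does not divide $m$, and the other arguments are unchanged.

For example, let $r=1$, and let $f', f'' : Y \ra E$ be independent maps such that $\deg f'$, $\deg f''$ and $\deg (f'+f'')$ have no common factor. The fibre class of $af'+bf''$ depends quadratically on $(a,b)$. So for any sequence of pairwise inequivalent maps of this form, $\Lambda$ contains the fibre classes of $f'$, $f''$ and $f'+f''$, and $m = 1$. In this case the conjecture fails for asymptotically all degrees, with no coprimality condition.

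\head{\S 6 Questions and Remarks.}

\begin{enumerate}
\item Does Beauville's conjecture hold for every covering of a curve of genus at least $2$? The method of this paper needs infinitely many maps from one curve $Y$. By the theorem of de Franchis these do not exist when the target has genus at least $2$.

\bigskip

\item Does the Corollary hold when $J$ has an isogeny factor $E^3$? For $\dim A \geq 3$ we only know that the open set $U$ of \S 3 meets every component of $\TT^\times$.

\bigskip

\item How fast is the convergence in Theorem 2? One may expect a power of $\deg f$ related to the Hausdorff dimension of the residual set of Remark 4.3.

\bigskip

\item If $\chi$ is not prime to $m$, no bundle $B$ with $c_1(B) \in \Lambda$ satisfies \eqref{defU}. Does the conjecture hold for most of these degrees?
\end{enumerate}

\end{document}
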